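\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\check{K}}
\newcommand{\hK}{\widehat{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fred}{Fred}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
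\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{abstract}
Gorokhovsky and Lott described the differential $K$-theory of a compact
manifold by superconnections on Hilbert bundles, and proposed a twisted
version of their groups. We prove that their generators and relations yield
twisted differential $K$-theory for every unitary gerbe, torsion or not, on
every manifold, compact or not, and in both degrees. We also prove that the
axioms determine twisted differential $K$-theory up to a unique isomorphism.
Finally, we show that for any $p>0$, the same groups are obtained from
$p$-summable cocycles.
\end{abstract}

\title{Hilbert bundles and twisted differential $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

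\section{Introduction}

Let $\tau$ be a unitary gerbe on a manifold $M$, with a connective structure
and a curving. It determines twisted $K$-groups $K^*_\tau(M)$ and a twisted
de Rham differential $d_\tau$. Twisted differential $K$-theory refines a class
in $K^*_\tau(M)$ by a $d_\tau$-closed form representing its Chern character,
together with secondary information.

Several constructions are available. They start from
\begin{enumerate}
\item Projective families of Fredholm operators, as in Carey--Mickelsson--Wang
\cite{CMW}.
\item Sheaves of spectra, as in Bunke--Nikolaus \cite{BN}; see also \cite{GS}.
\item Finite dimensional twisted vector bundles, as in Park \cite{Park}. Here
the class of the gerbe in $\HH^3(M;\Z)$ has to be torsion.
\item Gerbe modules of infinite rank with trace class conditions, as in Han--Li
\cite{HL}; see also \cite{FR}.
\end{enumerate}

Gorokhovsky and Lott \cite{GL} introduced groups generated by triples
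$[\cH,\A,\omega]$, consisting of a Hilbert bundle, a superconnection whose
degree-$0$ term may be unbounded, and a differential form. Their main theorem
identifies these groups with differential $K$-theory when there is no twist.
Its proof assumes that $M$ is compact, and is given in outline in the odd case.
They also defined twisted groups, which we write as $\cK^*_\tau(M)$, and posed
the problem of showing that these satisfy an axiomatic characterization
\cite[Section 1, Problem 2]{GL}.

We solve this problem. Our axioms, listed in Definition \ref{def:ext}, are the
twisted form of those of Bunke and Schick \cite{BS}; compare
\cite[Section 7]{BSsurvey}, \cite[Definition 2.2]{HL} and \cite{KV}. They
involve neither products nor general pushforwards. Let $\Omega^{(j)}(M)$ denote
the complex forms whose degree has the parity of $j$.

\begin{theorem} \label{thm1}
For every manifold $M$, every twist $\tau$ and $j \in \{0,1\}$, the families
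index gives an exact sequence
\begin{equation} \label{main}
K^j_\tau(S^1 \times M) \xrightarrow{\int_{S^1} \ch}
\frac{\Omega^{(j-1)}(M)}{\Image(d_\tau)} \xrightarrow{\ a\ }
\cK^j_\tau(M) \xrightarrow{\ I\ } K^j_\tau(M) \longrightarrow 0.
\end{equation}
The groups $\cK^*_\tau(M)$ form a differential extension with integration of
twisted $K$-theory.
\end{theorem}

The image of the first map is the usual image of the Chern character of
$K^{j-1}_\tau(M)$. Writing it in this way fixes the normalization.

Without twists, Bunke and Schick \cite{BS} proved that the axioms characterize
differential $K$-theory. We do not know of an earlier result of this kind with
twists. (The uniqueness results of \cite{BN} concern the differential
refinements of a topological twist.)

\begin{theorem} \label{thm2}
Between any two differential extensions with integration of twisted $K$-theory,
there is exactly one natural isomorphism that preserves the structure maps. In
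degree zero, this holds without the integration. The same statements hold for
extensions that are only defined on compact manifolds.
\end{theorem}

Thus every model that satisfies the axioms is canonically isomorphic to the
Hilbert bundle model. We do not repeat the verification of the axioms for the
other models.

The operators in \cite{GL} are only required to be $\theta$-summable. Much more
can be required at no cost.

\begin{theorem} \label{thm3}
Let $p>0$. The group $\cK^j_\tau(M)$ is unchanged if its generators and
relations are restricted to Hilbert bundles whose model operator $D$ satisfies
$\Tr |D|^{-p} < \infty$. Every class is represented by a single such cocycle.
\end{theorem}

The proof in \cite{GL} replaces a cocycle by the kernel bundle of a finite rank
perturbation. This method is not available for a nontorsion gerbe, which on a
connected manifold has no nonzero finite dimensional modules. In fact, the
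first difficulty is to produce any nonzero cocycle. The construction of Baaj
and Julg \cite{BJ} gives unbounded representatives of $K$-theory classes, but
here one needs a summable operator together with transition functions that
preserve all of its Sobolev spaces. We obtain the transition functions from an
explicit stable contraction of the structure group. Their commutators with $D$
need not have lower order than $D$, so the usual proof that elliptic operators
can be averaged with a partition of unity does not apply. We average logarithms
instead. This is done in Sections \ref{sec:calc} and \ref{sec:bundles}.

The second difficulty is to find the kernel of $a$. In Section \ref{sec:K} we
show that the eta form of an invertible family is the transgression form of a
compact path of superconnections on a larger bundle. It follows that any
relation can be closed up to a cocycle on $S^1 \times M$. No index theorem is
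needed. Section \ref{sec:odd} constructs the integration map.

Section \ref{sec:unique} proves Theorem \ref{thm2}. We use the method of
\cite{BS}, which approximates a classifying space by manifolds. The additional
input is that the odd \emph{twisted} cohomology of these approximations dies in
the limit. This rests on a splitting principle, proved in the appendix. Each
section opens with a short account of its contents.

Manifolds are second countable and finite dimensional, and may have corners.
No support conditions are imposed. We write $\pr : X \times M \to M$ for the
projection, and $\tau$ for $\pr^*\tau$. Fiber integration sends
$dt \wedge \xi(t)$ to $\int \xi(t)\,dt$. Hence on $[0,1] \times M$, with end
inclusions $i_0$ and $i_1$,
\begin{equation} \label{stokes}
d_\tau \int_0^1 + \int_0^1 d_\tau = i_1^* - i_0^*.
\end{equation}

\section{Pseudodifferential calculus} \label{sec:calc}

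Subsection \ref{ss:scales} reviews the calculus of \cite{GL}. Subsection
\ref{ss:functions} gives the two kinds of functional calculus that we need.
Subsection \ref{ss:contract} constructs the stable contraction.

We treat the two degrees together. If $j=0$ then Hilbert spaces are
$\Z_2$-graded, except for auxiliary ones denoted by $E$ or $\cE$. If $j=1$ then
they are ungraded, and the requirements that operators be even or odd are to be
ignored.

\subsection{Sobolev scales} \label{ss:scales}

Let $D$ be an odd self-adjoint operator on a Hilbert space $H$, with
$\Tr e^{-\theta D^2}<\infty$ for all $\theta>0$. Put $\Delta = |D|$, where, as
in \cite{GL}, an absolute value is defined to be $1$ on the kernel. For
$s \in \R$, let $H^s$ be the Sobolev space with norm $\|v\|_s = \|\Delta^s v\|$,
and put $H^\infty = \bigcap_s H^s$. For $k \in \R$, let $op^k$ be the Fr\'echet
space of operators $X$ on $H^\infty$ for which all of the norms
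\[
|X|_{k,s} = \| \Delta^{s-k} X \Delta^{-s} \|
\]
are finite. By interpolation, $\log |X|_{k,s}$ is convex in $s$. Hence it is
enough to use $s \in \Z$, and for $k \in \Z$ this is the space of \cite{GL}. Put
$op^{-\infty} = \bigcap_k op^k$. Its elements will be called smoothing.

Let $\cP$ be the set of odd self-adjoint $P \in op^1$ with
$|P|^{-1} \in op^{-1}$.

\begin{lemma} \label{lem:elliptic}
An odd self-adjoint operator $P$ is in $\cP$ if and only if $\Dom(P^n) = H^n$
for all $n \ge 1$. If $P \in op^1$ is odd and symmetric, and $QP-1 \in op^{-1}$
for some $Q \in op^{-1}$, then $P$, with domain $H^1$, is in $\cP$.
\end{lemma}
\begin{proof}
An element of $\cP$ defines the same Sobolev spaces as $D$
\cite[Section 2.2]{GL}. Conversely, suppose that the domains agree. Then $P$ has
compact resolvent. The Sobolev norms defined by $|P|$ and by $\Delta$ are
equivalent for positive integers $s$ by the closed graph theorem, and then for
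all $s$ by duality and interpolation. Hence $P \in \cP$.

For the second statement, if $v$ and $Pv$ lie in $H^s$ then
$v = QPv - (QP-1)v$ lies in $H^{s+1}$. The case $s=0$ shows that $P$ is
self-adjoint on $H^1$. Induction gives $\Dom(P^n) = H^n$.
\end{proof}

In particular, $\cP$ is stable under adding odd self-adjoint elements of $op^0$.

Let $G = G(H)$ be the group of even unitary elements of $op^0$. The transition
functions of a Hilbert bundle in \cite{GL} are the plots of
\cite[Definition 2]{GL}. A map $g$ into $G$ is a plot if multiplication by
$g^{\pm 1}$ preserves smooth maps into each $H^s$, conjugation by $g^{\pm 1}$
preserves smooth maps into each $op^k$, and $g^{-1}dg$ is smooth with values in
$op^K$. Here $K \ge 0$ is a fixed integer.

\begin{lemma} \label{lem:plot}
A map into $G$ is a plot if and only if it is smooth as a map into $op^0$.
\end{lemma}
\begin{proof}
If $g$ is a plot then $gv$ is smooth in $H^s$ for each constant $v \in H^s$. By
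the uniform boundedness principle, all strong derivatives of $g$ are bounded
operators on $H^s$, with locally bounded norms. Taylor's formula shows that $g$
is smooth for the norm $|\cdot|_{0,s}$. The converse follows from the continuity
of products and adjoints.
\end{proof}

We use this class of Hilbert bundles throughout, and make no claim about
transition functions that are only strongly continuous. The model fiber $(H,D)$
may depend on the component of the base. An isomorphism is an even unitary map
which, in local trivializations, is a smooth family of order zero along with its
inverse. Thus $D$ matters only through its Sobolev scale.

\subsection{Functions of operators} \label{ss:functions}

Put $N = \log \Delta$. The second part of the next lemma is a Dyson expansion,
of the kind used by Araki \cite{Araki}.

\begin{lemma} \label{lem:log}
\begin{enumerate}
\item The map $X \mapsto [N,X]$ is continuous from $op^0$ to $op^0$.
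\item If $B$ is a smooth family of self-adjoint elements of $op^0$ then
$e^{-(N+B)/2} = \Delta^{-1/2} Z$, where $Z$ and $Z^{-1}$ are smooth families in
$op^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). For $z \in \C$, put $X_z = \Delta^z X \Delta^{-z}$. Then
$|X_z|_{0,s} = |X|_{0,s+\operatorname{Re} z}$, which is locally bounded in $z$
by a continuous seminorm of $X$. The matrix coefficients of $X_z$ in an
eigenbasis of $\Delta$ are entire. Hence $z \mapsto X_z$ is entire with values
in $op^0$. By Cauchy's estimates, its derivatives depend continuously on $X$.
The first derivative at $0$ is $[N,X]$.

(2). Consider the linear equation
\[
Z'(t) = - \Delta^t B \Delta^{-t} Z(t), \qquad Z(0)=1.
\]
By the proof of (1), its coefficient is smooth in $op^0$ as a function of $t$
and of the parameters. In the algebra of bounded operators on $H^s$, it has a
unique solution, which is invertible and smooth in all variables. Picard
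iteration shows that the solutions for different $s$ agree on $H^\infty$. So
$Z(t)^{\pm 1}$ is smooth in $op^0$. For $v \in H^\infty$, the curve
$u(t) = \Delta^{-t} Z(t) v$ lies in $H^\infty$ and satisfies $u' = -(N+B)u$. As
$N+B$ is self-adjoint and bounded below, $u(t) = e^{-t(N+B)}v$ for $t \ge 0$.
Take $t = \frac12$.
\end{proof}

\begin{lemma} \label{lem:smoothing}
Let $X$ be a smooth family in $op^{-\infty}$. Suppose that $1+X$ is unitary and
$f \in C^\infty(S^1)$, or that $1+X$ is positive and invertible and
$f \in C^\infty(0,\infty)$. Then $f(1+X)-f(1)$ is a smooth family in
$op^{-\infty}$.
\end{lemma}
\begin{proof}
Write $f(z) = f(1) + c(z-1) + (z-1)^2 g(z)$ with $g$ smooth. Then
\[
f(1+X) - f(1) = cX + X g(1+X) X.
\]
The family $g(1+X)$ is smooth in the operator norm of $H$. In the first case
this is seen from the Fourier series of $g$. In the second case one works
locally, cuts off $g$ away from the spectra and uses the Fourier integral.
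Multiplying on both sides by $X$ gives a smooth family in $op^{-\infty}$.
\end{proof}

\subsection{A stable contraction} \label{ss:contract}

Fix $p>0$. Let $E$ have an orthonormal basis $\{e_n\}_{n \ge 1}$, with
$\Delta e_n = n^{2/p} e_n$. Give $E_m = E^{\otimes m}$ the model operator
$\Delta^{\otimes m}$. It is $p$-summable, since
$\Tr (\Delta^{\otimes m})^{-p} = \zeta(2)^m$. For these scales,
$|X \otimes Y|_{k,s} = |X|_{k,s} |Y|_{k,s}$. Hence a tensor product of operators
of order zero has order zero, and a tensor product of smoothing operators is
smoothing.

The next lemma is modeled on the vanishing of the $K$-theory of the Cuntz
algebra $\mathcal{O}_2$ \cite{Cuntz}.

\begin{lemma} \label{lem:contract}
There is a map $\Psi : [0,1] \times G(E_m) \to G(E_{m+1})$, taking smooth
families to smooth families, with $\Psi(0,u)=1$ and $\Psi(1,u) = u \otimes 1$.
\end{lemma}
\begin{proof}
For a set $A$ of positive integers, let $1_A$ be the corresponding projection
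on $E$. Suppose that $A$ and $B$ are disjoint nonempty unions of residue classes
modulo $4$. The increasing bijection $\beta : A \to B$ has $\beta(n)/n$ bounded
above and below. Hence the partial isometry $v$ with $v e_n = e_{\beta(n)}$ for
$n \in A$ is in $op^0$. The rotations $\exp(\frac{\pi t}{2}(v-v^*))$ form a
smooth path in $G(E)$, whose value at $t=1$ conjugates $1_A$ to $1_B$.

Let $C$ be the set of even numbers or the set of odd numbers. Its complement is
the union of two residue classes $A$ and $B$. Multiply the rotation from $A$ to
$B$ by the rotation from $B$ to $A \cup C$. Conjugating $1_A$ by this product
gives a smooth path $q_t$ of projections in $op^0$, with $q_0 = 1_A$ and
$q_1 = 1_A + 1_C$.

For a projection $q \in op^0$, put
$\phi(u,q) = u \otimes q + 1 \otimes (1-q) \in G(E_{m+1})$. If $q$ and $q'$ are
orthogonal then $\phi(u,q+q') = \phi(u,q)\phi(u,q')$. Therefore
$\phi(u,q_t)\phi(u,q_0)^{-1}$ runs from $1$ to $\phi(u,1_C)$. Let $\Psi(t,u)$ be
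the product of these paths for the two choices of $C$.
\end{proof}

\section{Projective Hilbert bundles} \label{sec:bundles}

Subsection \ref{ss:twists} fixes the notation for twists and twisted $K$-theory.
In Subsection \ref{ss:exist} we construct projective Hilbert bundles, and
positive elliptic families on them. In Subsection \ref{ss:index} we show that
every twisted $K$-theory class is an index, and that a family of index zero has,
after stabilization, an invertible smoothing perturbation.

\subsection{Twists and twisted $K$-theory} \label{ss:twists}

We use the conventions of \cite[Section 7]{GL}, and refine open covers without
comment. A \emph{twist} $\tau$ consists of a unitary gerbe
$\cL = (\cL_{\alpha\beta}, \mu_{\alpha\beta\gamma})$ on a cover $\{U_\alpha\}$,
Hermitian connections $\nabla_{\alpha\beta}$ on the line bundles
$\cL_{\alpha\beta}$ that are compatible with the products
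$\mu_{\alpha\beta\gamma}$, and imaginary $2$-forms $\kappa_\alpha$ with
$\nabla_{\alpha\beta}^2 = \kappa_\alpha - \kappa_\beta$. Put
$h_\tau = d\kappa_\alpha$ and $d_\tau = d + h_\tau \wedge$. The cohomology of
$d_\tau$ is denoted by $\HH^{(j)}_\tau(M)$, or by $\HH^{even}_\tau(M)$ and
$\HH^{odd}_\tau(M)$.

A \emph{$\tau$-projective Hilbert bundle} $\cH$ consists of Hilbert bundles
$\cH_\alpha$ on $U_\alpha$ and isomorphisms
$\cH_\alpha \otimes \cL_{\alpha\beta} \cong \cH_\beta$ compatible with $\mu$.
Operators on the fibers form ordinary bundles over $M$. A connection or
superconnection on $\cH$ is a collection of local ones that correspond under
these isomorphisms, using $\nabla_{\alpha\beta}$. A partition of unity gives a
unitary connection whose connection forms have order zero.

A \emph{change of twist} $\ell : \tau \to \tau'$ is an isomorphism class of
$(\cL' \otimes \cL^{-1})$-projective Hermitian line bundles with unitary
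connection. The forms
\[
b_\ell = (\nabla^{\ell_\alpha})^2 + \kappa'_\alpha - \kappa_\alpha
\]
agree on overlaps, and $db_\ell = h_{\tau'} - h_\tau$. A \emph{morphism}
$(M,\tau) \to (M',\tau')$ is a pair $(f,\ell)$, where $f : M \to M'$ is smooth
and $\ell : f^*\tau' \to \tau$. It pulls back bundles by
$\cH \mapsto f^*\cH \otimes \ell$, and twisted de Rham complexes by
$\xi \mapsto e^{-b_\ell} f^*\xi$. It is \emph{strict} if $b_\ell = 0$, that is,
if $\ell$ is a stable isomorphism of gerbes with connection and curving.

To define twisted $K$-theory \cite{AS1}, one disregards the Sobolev scales. Let
$\cE$ be a $\tau$-projective bundle with infinite dimensional separable fibers
and norm continuous transition functions. By Kuiper's theorem \cite{Kuiper},
any two such bundles are isomorphic, by an isomorphism that is unique up to
homotopy. Let $\Fred^0$ be the space of Fredholm operators, and let $\Fred^1$ be
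the space of self-adjoint ones with essential spectrum of both signs. We use the
norm topology. Then $K^j_\tau(M)$ is the group of homotopy classes of sections
of $\Fred^j(\cE)$.

We identify $T \in \Fred^0$ with the odd self-adjoint operator
$\left(\begin{smallmatrix} 0 & T^* \\ T & 0 \end{smallmatrix}\right)$. Any
continuous family $F$ of odd self-adjoint Fredholm operators on a projective
bundle then has a class $[F] \in K^j_\tau(M)$. It is obtained by adding the
invertible family
$\left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$ on
$\cE \oplus \cE$ and applying Kuiper's theorem.

By Atiyah and Singer \cite{ASi}, the following maps are homotopy equivalences.
\begin{enumerate}
\item[(F1)] The inclusion into $\Fred^j$ of the subspace of contractions that
are unitary modulo compact operators.
\item[(F2)] The map $F \mapsto -e^{\pi i F}$, from this subspace of $\Fred^1$ to
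the group of unitary operators $u$ with $u-1$ compact.
\item[(F3)] The map $F \mapsto \{F+it\}_{|t| \le 1/2}$, from $\Fred^1$ to the
space of paths in $\Fred^0$ with invertible endpoints.
\end{enumerate}
They commute with unitary conjugation, so they induce bijections on homotopy
classes of sections. With $S^1 = \R/\Z$, the map (F3) gives the splitting
\begin{equation} \label{split}
K^0_\tau(S^1 \times M) \cong \pr^* K^0_\tau(M) \oplus K^1_\tau(M).
\end{equation}
We write $\int_{S^1}$ for the projection to the second summand.

\subsection{Existence results} \label{ss:exist}

\begin{proposition} \label{prop:bundle}
For each $(M,\tau)$ there is a $\tau$-projective Hilbert bundle $\cE$ with model
fiber $E_m$, for some $m \ge 1$.
\end{proposition}
\begin{proof}
An open cover of a $d$-dimensional manifold has a refinement that is a union of
$d+1$ families of pairwise disjoint open sets. Hence any bundle or gerbe is
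trivial on the members of some finite open cover.

We first claim that if $\mathcal{V}$ is an untwisted Hilbert bundle with fiber
$E_m$, then $\mathcal{V} \otimes E_k$ is trivial for some $k$. Suppose that
$\mathcal{V}$ is trivial on open sets $W_1$ and $W_2$, with transition function
$u$. Choose a smooth function $\chi : W_1 \cup W_2 \to [0,1]$ that is $0$ near
$W_1 \setminus W_2$ and $1$ near $W_2 \setminus W_1$. Then $u_1 = \Psi(\chi,u)$
extends by $1$ to $W_1$, and $u_2 = u_1^{-1}(u \otimes 1)$ extends by $1$ to
$W_2$. As $u \otimes 1 = u_1 u_2$, the bundle $\mathcal{V} \otimes E$ is trivial
on $W_1 \cup W_2$. Induction over a finite cover proves the claim.

Now cover $M$ by open sets $V_1, \ldots, V_r$ such that $V_i$ carries a
$\tau$-projective line bundle $\ell_i$. Start with $\ell_1 \otimes E$ on $V_1$.
Suppose that $\cE$, with fiber $E_m$, has been constructed on
$V = V_1 \cup \ldots \cup V_{i-1}$. On $V \cap V_i$, the bundle
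$\cE \otimes \ell_i^{-1}$ is untwisted. The claim gives an isomorphism
$\cE \otimes E_k \cong \ell_i \otimes E_{m+k}$ there. Gluing along it gives a
bundle on $V \cup V_i$.
\end{proof}

\begin{proposition} \label{prop:Lambda}
On any projective Hilbert bundle $\cH$, there is a smooth family $\Lambda$ of
positive even operators in $op^{1/2}$ such that $\Lambda^{-1}$ is a smooth
family in $op^{-1/2}$.
\end{proposition}
\begin{proof}
Choose local trivializations and a subordinate partition of unity
$\{\rho_\alpha\}$. Let $N_\alpha$ be the operator that equals $N = \log\Delta$
in the trivialization over $U_\alpha$. Put
$L = \sum_\alpha \rho_\alpha N_\alpha$, acting on $\cH^\infty$. In another
trivialization, $N_\alpha$ has the form
\[
g N g^{-1} = N - [N,g] g^{-1},
\]
where $g$ is a smooth map into $G$. By Lemma \ref{lem:log}(1), $L$ is locally
$N+B$, with $B$ a smooth family of even self-adjoint elements of $op^0$. In
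particular, $L$ is essentially self-adjoint on each fiber. By Lemma
\ref{lem:log}(2), we can take $\Lambda = e^{L/2}$.
\end{proof}

\subsection{The index} \label{ss:index}

By an \emph{elliptic family} on $\cH$ we mean a smooth section $P$ of
$op^1(\cH)$ with values in $\cP$. It is \emph{invertible} if it is so on each
fiber. The operators $F = \Lambda^{-1} P \Lambda^{-1}$ are bounded, self-adjoint
and Fredholm, with parametrix $\Lambda P |P|^{-2} \Lambda$. Put
\[
\Ind(P) = [F] \in K^j_\tau(M).
\]
A different choice of $\Lambda$ replaces $F$ by $W^* F W$, where $W$ is a
continuous family of even invertible operators. The polar decomposition deforms
$W$ to a unitary family, so $\Ind(P)$ does not change. The index is additive,
natural and homotopy invariant, and vanishes on invertible families.

We will use the following approximation several times. Let $\epsilon$ be a
positive continuous function on $M$. Any continuous family of compact operators
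is within $\epsilon$ of a smooth family in $op^{-\infty}$. Indeed, one
approximates locally by constant finite matrices in an eigenbasis of $\Delta$,
and applies a partition of unity. Self-adjointness and parity can be preserved.

\begin{proposition} \label{prop:onto}
Every $x \in K^j_\tau(M)$ is the index of an elliptic family on a projective
Hilbert bundle with a $p$-summable model operator.
\end{proposition}
\begin{proof}
It is enough to represent $x$, on such a bundle, by a smooth family $F$ of odd
self-adjoint elements of $op^0$ with $F^2-1$ smoothing. For then
$P = \Lambda F \Lambda$ is elliptic, by Lemma \ref{lem:elliptic} with
$Q = \Lambda^{-1} F \Lambda^{-1}$, and $\Ind(P) = [F]$.

Take $\cE$ from Proposition \ref{prop:bundle}. Let $S$ be the shift
$S e_n = e_{n+1}$ on $E$, and put $e = 1 - SS^*$. Then $S \in op^0$ and
$e \in op^{-\infty}$.

Suppose that $j=0$. By (F1), represent $x$ by a family $T$ of contractions on
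$\cE$ that are unitary modulo compact operators. On $\cE \oplus \cE$, put
\[
U = \begin{pmatrix} T & (1-TT^*)^{1/2} \\ (1-T^*T)^{1/2} & -T^* \end{pmatrix},
\quad q_0 = \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix}, \quad q = U^* q_0 U.
\]
Then $U$ is unitary and $q - q_0$ is compact. The family
$q : \Image(q_0) \to \Image(q)$ equals $U^* T$, so it represents $x$. Define an
isometry of $(\cE \oplus \cE) \otimes E$ by
\[
V_q = q \otimes 1 + (1-q) \otimes S.
\]
Its range projection is $q \otimes e + 1 \otimes (1-e)$. Hence
$T_q = V_q^* V_{q_0}$ is isomorphic to the direct sum of
$q : \Image(q_0) \to \Image(q)$ and an identity operator. It too represents $x$.
Furthermore,
\begin{align} \label{Tq}
T_q^* T_q - 1 & = V_{q_0}^* \big( (q-q_0) \otimes e \big) V_{q_0}, \\
T_q T_q^* - 1 & = V_q^* \big( (q_0-q) \otimes e \big) V_q. \notag
\end{align}
Choose a smooth self-adjoint family $X$ in $op^{-\infty}$ so that
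$Y = 2q_0 - 1 + X$ has distance less than $1$ from $2q-1$. The segment from
$2q-1$ to $Y$ consists of invertible self-adjoint compact perturbations of
$2q_0-1$. Their positive spectral projections deform $q$ to
$\frac12(1 + Y(Y^2)^{-1/2})$. By Lemma \ref{lem:smoothing}, we may therefore
assume that $q - q_0$ is a smooth family in $op^{-\infty}$. By (\ref{Tq}), the
odd self-adjoint operator associated to $T_q$ is then the required $F$. It acts
on two copies of $(\cE \oplus \cE) \otimes E$, with model operator
$\left(\begin{smallmatrix} 0 & \Delta \\ \Delta & 0 \end{smallmatrix}\right)$.

Suppose that $j=1$. By (F2), $x$ corresponds to a unitary family $u$ on $\cE$
with $u-1$ compact. After approximating, and applying the polar decomposition
and Lemma \ref{lem:smoothing}, we may assume that $u-1$ is a smooth family in
$op^{-\infty}$. We use a Toeplitz version of Loring's formula for the Bott
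projection on the torus \cite{Loring}. Let $\psi : [0,2\pi] \to [0,2\pi]$ be
smooth and nondecreasing, and equal to $0$, $\pi$ and $2\pi$ near $0$, $\pi$ and
$2\pi$, respectively. Define smooth functions of $z = e^{i\varphi}$ by
\[
(f_1,f_2,f_3) =
\begin{cases}
(-\cos\psi(\varphi),\, 0,\, \sin\psi(\varphi)) & \text{if } \varphi \le \pi, \\
(-\cos\psi(\varphi),\, \sin\psi(\varphi),\, 0) & \text{if } \varphi \ge \pi.
\end{cases}
\]
On two copies of $\cE \otimes E$, put
\[
F = \begin{pmatrix}
f_1(u) \otimes 1 & f_2(u) \otimes 1 + f_3(u) \otimes S \\
f_2(u) \otimes 1 + f_3(u) \otimes S^* & - f_1(u) \otimes 1
\end{pmatrix}.
\]
By Lemma \ref{lem:smoothing}, this is a smooth family in $op^0$. Since
$\sum_i f_i^2 = 1$ and $f_2 f_3 = 0$,
\[
1 - F^2 = \begin{pmatrix} f_3(u)^2 \otimes e & 0 \\ 0 & 0 \end{pmatrix}.
\]
This is smoothing, because $f_3(1)=0$.

To find $[F]$, we diagonalize $u$ on a fiber, and so replace it by a scalar $z$.
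For $z$ near $1$ we have $F = \operatorname{diag}(-1,1)$. Thus both signs occur
in the essential spectrum. If $\varphi \ge \pi$ then $F^2=1$. If
$\varphi \le \pi$ then $(e_1,0)$ is an eigenvector with eigenvalue $f_1(z)$, and
$F^2=1$ on its orthogonal complement. It follows that
\[
-e^{\pi i F} = w(u) \oplus 1,
\]
where $w = -e^{\pi i f_1}$ for $\varphi \le \pi$ and $w=1$ for
$\varphi \ge \pi$. The map $w : S^1 \to S^1$ fixes $1$ and has degree one. Hence
$w(u)$ is homotopic to $u$, and $[F]=x$.
\end{proof}

The next result is an analog of a theorem of Melrose and Piazza \cite{MP} on
families of Dirac operators.

\begin{proposition} \label{prop:zero}
Suppose that $\Ind(P)=0$. Then there are an invertible elliptic family $P_0$, on
a bundle with a $p$-summable model operator, and a smooth family $B$ of odd
self-adjoint smoothing operators, such that $(P \oplus P_0) + B$ is invertible.
\end{proposition}
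\begin{proof}
Take $P_0 = \Lambda
\left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right) \Lambda$ on
$\cE \oplus \cE$, and replace $P$ by $P \oplus P_0$. There is then a homotopy
$F_t$ of odd self-adjoint Fredholm families, with $F_0$ invertible and
$F_1 = \Lambda^{-1} P \Lambda^{-1}$. Being Fredholm and being invertible are
open conditions, so we may assume that the homotopy is smooth in the operator
norm. Let $Q_t$ be a continuous family of odd self-adjoint inverses of $F_t$
modulo compact operators. Such families exist locally, and can be patched by a
partition of unity.

Solve $\dot W_t = \frac12 \dot F_t Q_t W_t$ with $W_0=1$. The solution is a
continuous family of even invertible bounded operators, and
\[
\frac{d}{dt} \left( W_t^{-1} F_t (W_t^*)^{-1} \right) =
W_t^{-1} \left( \dot F_t - \tfrac12 \dot F_t Q_t F_t
- \tfrac12 F_t Q_t \dot F_t \right) (W_t^*)^{-1}
\]
is compact. Hence $C = W_1 F_0 W_1^* - F_1$ is compact, odd and self-adjoint,
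and $F_1 + C$ is invertible. Approximate $C$ by a smooth family $C'$ of odd
self-adjoint smoothing operators, so that $F_1 + C'$ is still invertible. Put
$B = \Lambda C' \Lambda$. Then $P+B = \Lambda (F_1+C') \Lambda$ is elliptic and
is injective on $\cH^\infty$. Its spectrum is discrete and its eigenvectors lie
in $\cH^\infty$, so it is invertible.
\end{proof}

\section{Twisted differential $K$-theory} \label{sec:K}

Subsection \ref{ss:defs} gives the axioms and recalls the Hilbert bundle groups.
In Subsection \ref{ss:paths} we express their relations by paths of
superconnections. Subsection \ref{ss:exact} proves the exactness of (\ref{main}),
and Theorem \ref{thm3}.

\subsection{Definitions} \label{ss:defs}

\begin{definition} \label{def:ext}
A \emph{differential extension} of twisted $K$-theory in degree $j$ is a functor
$(M,\tau) \mapsto \hK^j_\tau(M)$ to abelian groups, contravariant for strict
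morphisms, together with natural homomorphisms
\begin{align*}
I & : \hK^j_\tau(M) \to K^j_\tau(M), &
a & : \Omega^{(j-1)}(M)/\Image(d_\tau) \to \hK^j_\tau(M), \\
\ch & : K^j_\tau(M) \to \HH^{(j)}_\tau(M), &
R & : \hK^j_\tau(M) \to \Omega^{(j)}(M) \cap \Ker(d_\tau),
\end{align*}
such that
\begin{enumerate}
\item[(A1)] $R \circ a = d_\tau$, and $R(\hat x)$ represents $\ch(I(\hat x))$.
\item[(A2)] $I$ is onto and $\Ker(I) = \Image(a)$.
\item[(A3)] $\Ker(a)$ equals
$\Gamma^j_\tau(M) = \int_{S^1} \ch \big( K^j_\tau(S^1 \times M) \big)$.
\item[(A4)] If $j=0$, $M$ is compact and $\tau$ is trivial, then $\ch$ sends a
vector bundle with connection $\nabla$ to the class of $\Tr e^{-\nabla^2}$.
\end{enumerate}
An \emph{extension with integration} is a pair of extensions $\hK^0$, $\hK^1$
with a natural homomorphism
$\int_{S^1} : \hK^0_\tau(S^1 \times M) \to \hK^1_\tau(M)$ that commutes with $I$
and $R$, anticommutes with $a$, and vanishes on the image of $\pr^*$.
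\end{definition}

The sign for $a$ is dictated by (\ref{stokes}). As in \cite{GL}, forms are
complex and are not normalized by powers of $2\pi i$. A theory with real forms
is put into this form by rescaling, and by adding the imaginary forms modulo
exact ones as a direct summand.

A superconnection on $\cH$ is a sum $\A = \sum_i \A_{[i]}$, where $\A_{[0]}$ is
an elliptic family, $\A_{[1]}$ is a connection with connection forms in $op^K$,
and $\A_{[i]}$ is a smooth $i$-form with values in some $op^{k_i}$ for
$i \ge 2$. If $j=0$ then $\A$ has odd total parity, and
\[
\Ch(\A) = \Str e^{-\A^2 - \kappa}.
\]
If $j=1$ then one introduces an odd variable $\sigma$ with $\sigma^2=1$, puts
$\A_\sigma = \sigma\A_{[0]} + \A_{[1]} + \sigma\A_{[2]} + \ldots$, and defines
\begin{equation} \label{oddch}
\Ch(\A) = -2i\sqrt{\pi} \, \Tr Y, \qquad \text{where } \quad
e^{-\A_\sigma^2 - \kappa} = X + Y\sigma.
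\end{equation}
The constant is absent in \cite{GL}. Inserting it changes the group below only
by a rescaling of $\omega$. By \cite[Lemma 7, Sections 6 and 7.4]{GL}, the
exponentials are smooth forms with trace class values, and $\Ch(\A)$ is a
$d_\tau$-closed element of $\Omega^{(j)}(M)$.

For a smooth path $\A(t)$ of superconnections on $\cH$, put
\[
T(\A(\cdot)) = \int \Ch(dt \wedge \partial_t + \A(t)),
\]
the integral being over the parameter interval. The eta form $\eta(\A_0,\A_1)$
of \cite{GL} is $-T$ of the linear path from $\A_0$ to $\A_1$. If $\A_{[0]}$ is
invertible then $\eta(\A,\infty)$ is $-T$ of the path
$\A_t = \sum_i t^{1-i} \A_{[i]}$, $t \in [1,\infty)$. The latter integral
converges by \cite[Lemma 11]{GL}, applied locally on $M$.

\begin{definition}[\cite{GL}] \label{def:K}
The abelian group $\cK^j_\tau(M)$ has as generators the isomorphism classes of
triples $[\cH,\A,\omega]$, where $\A$ is a superconnection on a
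$\tau$-projective Hilbert bundle $\cH$ and
$\omega \in \Omega^{(j-1)}(M)/\Image(d_\tau)$. The relations are
\begin{enumerate}
\item $[\cH,\A,\omega] + [\cH',\A',\omega'] =
[\cH \oplus \cH', \A \oplus \A', \omega + \omega']$.
\item $[\cH,\A,\omega] = [0,0,\omega + \eta(\A,\infty)]$ if $\A_{[0]}$ is
invertible.
\item $[\cH,\A_0,\omega] = [\cH,\A_1,\omega + \eta(\A_0,\A_1)]$ if
$\A_{0,[0]} - \A_{1,[0]}$ is a smooth family in $op^0$.
\end{enumerate}
\end{definition}

For $j=1$, this combines the definitions in Sections 6 and 7 of \cite{GL}.
Tensoring with a change of twist $\ell$ multiplies Chern forms and eta forms by
$e^{-b_\ell}$. Hence $\cK^j$ is a functor for all morphisms. The formulas
\begin{gather*}
I[\cH,\A,\omega] = \Ind(\A_{[0]}), \qquad a(\omega) = [0,0,\omega], \\
R[\cH,\A,\omega] = \Ch(\A) + d_\tau\omega
\end{gather*}
define natural homomorphisms, with $R \circ a = d_\tau$.

\subsection{Paths of superconnections} \label{ss:paths}

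Let $\mathcal{G}$ be the Grothendieck group of the isomorphism classes of pairs
$(\cH,\A)$ under direct sum. Imposing only relation (1) gives the group
\[
\mathcal{Z} = \mathcal{G} \oplus \Omega^{(j-1)}(M)/\Image(d_\tau).
\]
To a smooth path $\{\A(t)\}_{t \in [0,1]}$, associate the element
\begin{equation} \label{pathrel}
\big( [\A(0)] - [\A(1)], \; T(\A(\cdot)) \big) \in \mathcal{Z}.
\end{equation}
We can take direct sums of paths, and reverse them. So the set $\mathcal{R}$ of
all elements (\ref{pathrel}) is a subgroup of $\mathcal{Z}$.

\begin{lemma} \label{lem:swindle}
The elements of $\mathcal{Z}$ given by relations (2) and (3) lie in
$\mathcal{R}$.
\end{lemma}
\begin{proof}
For (3), take the linear path. For (2), we use an Eilenberg swindle. Suppose
that $P = \A_{[0]}$ is invertible. On each component of $M$ we can use a value
of $P$ as the model operator, so we may assume that $D$ is invertible, say
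$D^2 \ge c > 0$. Give $\bigoplus_{n \ge 1} H$ the model operator
$\bigoplus_n nD$. It is $\theta$-summable, as
\[
\sum_n \Tr e^{-\theta n^2 D^2} \le
\Tr e^{-\theta D^2} \cdot \sum_n e^{-\theta c (n^2-1)}.
\]
For a block diagonal operator,
\begin{equation} \label{block}
\Big| \bigoplus_n X_n \Big|_{k,s} = \sup_n \, n^{-k} |X_n|_{k,s}.
\end{equation}
In particular, $X \mapsto \bigoplus_n X$ is continuous on $op^k$ for $k \ge 0$.
Thus $\bigoplus_n \cH$ is a projective Hilbert bundle. For $t \in [0,1]$, put
\[
\B(t) = \bigoplus_{n \ge 1} \A_{n+t}.
\]
By (\ref{block}), the degree-$0$ term $\bigoplus_n (n+t)P$ is smooth in $op^1$,
and has an inverse in $op^{-1}$. It is elliptic by Lemma \ref{lem:elliptic}. The
connection forms have values in $op^K$. For $i \ge 2$, the degree-$i$ term is
smooth in $op^{\max(k_i,0)}$, because each $t$-derivative of $(n+t)^{1-i}$ is
bounded uniformly in $n$. So $\B(t)$ is a smooth path of superconnections.

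Shifting $n$ by one is an isomorphism of Sobolev scales, since
$1 \le (n+1)/n \le 2$. It gives $\B(0) \cong \A \oplus \B(1)$. The trace of a
continuous block diagonal family of trace class operators is the locally
uniformly convergent sum of the traces of its blocks. Therefore
\[
T(\B(\cdot)) = \sum_{n \ge 1} \int_n^{n+1} \Ch(dt \wedge \partial_t + \A_t)
= -\eta(\A,\infty).
\]
The element (\ref{pathrel}) of this path is $([\A], -\eta(\A,\infty))$, which is
relation (2).
\end{proof}

\subsection{The exact sequence} \label{ss:exact}

\begin{proposition} \label{prop:ext}
For $j \in \{0,1\}$, the functor $\cK^j$ is a differential extension of twisted
$K$-theory. Moreover, $\cK^j_\tau(M) = \mathcal{Z}/\mathcal{R}$.
\end{proposition}
\begin{proof}
An elliptic family plus a connection is a superconnection. So by Proposition
\ref{prop:onto}, each element of $K^j_\tau(M)$ is the index of a single cocycle.
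By Proposition \ref{prop:zero} and the three relations, a cocycle of index zero
lies in $\Image(a)$. Any element of $\Ker(I)$ is a difference $c_1 - c_2$ of
cocycles with the same index. Choose a cocycle $c_3$ with the opposite index.
Then $c_1 \oplus c_3$ and $c_2 \oplus c_3$ lie in $\Image(a)$, and so does their
difference. This proves (A2).

The cohomology class of $R$ vanishes on $\Image(a)$. It therefore factors
through $I$, and this defines a natural map $\ch$ satisfying (A1). A vector
bundle with connection is a cocycle with $\A_{[0]}=0$, which gives (A4).

As in \cite{BS}, these properties imply a homotopy formula. If
$\hat x \in \cK^j_\tau([0,1] \times M)$ then (A2) and the homotopy invariance of
twisted $K$-theory give $\hat x = \pr^*\hat y + a(\omega)$ for some $\hat y$ and
$\omega$. By (\ref{stokes}),
\begin{equation} \label{homotopy}
i_1^* \hat x - i_0^* \hat x = a(i_1^*\omega - i_0^*\omega)
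= a \left( \int_0^1 R(\hat x) \right).
\end{equation}
Applied to $dt \wedge \partial_t + \A(t)$, this shows that $\mathcal{R}$ maps to
zero in $\cK^j_\tau(M)$. With Lemma \ref{lem:swindle}, we get
$\cK^j_\tau(M) = \mathcal{Z}/\mathcal{R}$. Applied to classes pulled back from
$S^1 \times M$, it shows that $\Gamma^j_\tau(M) \subset \Ker(a)$.

Conversely, suppose that $a(\omega)=0$. Then $(0,\omega)$ is the element
(\ref{pathrel}) of a single path. Thus $\omega = T(\A(\cdot))$, and
$\A(0) \oplus \B \cong \A(1) \oplus \B$ for some superconnection $\B$. Add the
constant path $\B$, and reparametrize so that the path is constant near its
ends. Neither step changes $T$. Gluing the ends by the isomorphism gives a
projective Hilbert bundle on $S^1 \times M$, with a superconnection
$\widetilde{\A}$ such that
\[
\omega = \int_{S^1} \Ch(\widetilde{\A})
= \int_{S^1} \ch \big( \Ind(\widetilde{\A}_{[0]}) \big)
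\]
modulo $\Image(d_\tau)$. Hence $\omega \in \Gamma^j_\tau(M)$. This proves (A3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\cK^j_{\tau,p}(M)$ be the group defined with $p$-summable model operators.
It is again a functor. Propositions \ref{prop:onto} and \ref{prop:zero} stay
within this class of bundles. So the preceding proof shows that it satisfies
(A2) and (\ref{homotopy}), and that its map $a$ vanishes on $\Gamma^j_\tau(M)$.
The map $\cK^j_{\tau,p}(M) \to \cK^j_\tau(M)$ commutes with $I$ and $a$, so it is
onto. An element of its kernel has the form $a(\omega)$, where
$\omega \in \Gamma^j_\tau(M)$ by Proposition \ref{prop:ext}. Hence it is zero.

Finally, any class differs by some $a(\omega)$ from a $p$-summable cocycle with
the same index, and $\omega$ can be absorbed into that cocycle.
\end{proof}

\begin{example}
Let $M = S^3$, with a gerbe whose class is $k \neq 0$ times a generator. Then
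$K^1_\tau(S^3) \cong \Z/k\Z$ and $\HH^*_\tau(S^3)=0$. By (\ref{main}), the map
$I$ identifies $\Ker(R) \subset \cK^1_\tau(S^3)$ with $\Z/k\Z$. No nonzero
element of this subgroup has a finite dimensional representative, but each one
has a $p$-summable representative for every $p>0$.
\end{example}

\section{Odd groups and integration} \label{sec:odd}

This section completes the proof of Theorem \ref{thm1}. In Subsection
\ref{ss:susp} we construct a suspension map. On cocycles it is essentially the
one proposed in \cite[Section 6]{GL}, written in Fourier modes. In Subsection
\ref{ss:int} we use it to define the integration.

\subsection{Suspension} \label{ss:susp}

Put $\vartheta = \pi^{-1/2} \sum_{n \in \Z} e^{-(t+n)^2} dt$. This is a $1$-form
on $S^1$ with integral one.

\begin{proposition} \label{prop:susp}
There is a natural homomorphism
$\Sigma : \cK^1_\tau(M) \to \cK^0_\tau(S^1 \times M)$ with
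\[
\int_{S^1} I(\Sigma \hat z) = I(\hat z), \qquad
R(\Sigma \hat z) = \vartheta \wedge R(\hat z), \qquad
\Sigma a(\omega) = -a(\vartheta \wedge \omega).
\]
\end{proposition}
\begin{proof}
Give $\C^2$ its standard grading, and put
\[
\sigma = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \qquad
\gamma = \begin{pmatrix} 0 & -i \\ i & 0 \end{pmatrix}.
\]
For an ungraded model fiber $H$, give $\bigoplus_{n \in \Z} H \otimes \C^2$ the
model operator $\bigoplus_n (\sigma\Delta + n\gamma)$. Its square is
$\bigoplus_n (\Delta^2 + n^2)$, so it is $\theta$-summable, and the shift in $n$
has order zero.

We claim that $X \mapsto \bigoplus_n X$ is continuous on $op^k$ for $k \ge 0$.
Put $\|v\|_{s,n} = \|(\Delta^2+n^2)^{s/2} v\|$. For $s \ge 0$, this is equivalent
to $\|v\|_s + |n|^s \|v\|_0$, uniformly in $n$. Hence for $s \ge k$,
\[
\|Xv\|_{s-k,n} \le C \left( \|v\|_s + |n|^{s-k} \|v\|_k \right)
\le 2C \|v\|_{s,n},
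\]
where $C$ is a continuous seminorm of $X$. Applying this to $X^*$ and dualizing
gives the estimate for $s \le 0$. Interpolation gives the remaining $s$, proving
the claim.

Let $\A$ be a superconnection on an ungraded bundle $\cH$, and put
$P = \A_{[0]}$. Over $\R \times M$, consider
\begin{equation} \label{suspension}
\bigoplus_{n \in \Z} \big( dt \wedge \partial_t + (t+n)\gamma + \A_\sigma \big)
\qquad \text{on} \quad \bigoplus_{n \in \Z} \cH \otimes \C^2.
\end{equation}
Its degree-$0$ term is self-adjoint, with square $\bigoplus_n (P^2 + (t+n)^2)$.
The norm equivalence above, applied to both $|P|$ and $\Delta$, shows that the
powers of this term have the domains required in Lemma \ref{lem:elliptic}.
Together with the claim, this shows that (\ref{suspension}) is a
superconnection. A unit translation in $t$ is compensated by the shift in $n$.
So (\ref{suspension}) descends to a superconnection $\Sigma\A$ over
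$S^1 \times M$. The construction preserves isomorphisms, direct sums and
pullbacks.

Since $\gamma$ anticommutes with $\A_\sigma$, the $n$th block has square
$(t+n)^2 + dt\,\gamma + \A_\sigma^2$, and these three terms commute. In the
notation of (\ref{oddch}), its Chern form is
\[
e^{-(t+n)^2} \Str \big( (1 - dt\,\gamma)(X + Y\sigma) \big)
= -2i \, e^{-(t+n)^2} dt \wedge \Tr Y.
\]
Here we used that $Y$ is an odd form and that $\gamma\sigma$ has supertrace
$-2i$. Thus
\begin{equation} \label{suspch}
\Ch(\Sigma\A) = \vartheta \wedge \Ch(\A).
\end{equation}
Applying (\ref{suspch}) over $[0,1] \times M$ gives
$T(\Sigma\A(\cdot)) = -\vartheta \wedge T(\A(\cdot))$. Consequently, the map
$([\A],\omega) \mapsto ([\Sigma\A], -\vartheta \wedge \omega)$ preserves the
subgroups $\mathcal{R}$. By Proposition \ref{prop:ext}, it defines a
homomorphism $\Sigma$, which has the stated relations with $R$ and $a$.

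It remains to compute the index. The degree-$0$ term of $\Sigma\A$ is invertible
for $t \notin \Z$. So its index is the image of a class on
$[-\frac12,\frac12] \times M$ relative to the two ends. The blocks with
$n \neq 0$ form an invertible family there and do not contribute. With
$F = \Lambda^{-1} P \Lambda^{-1}$, the remaining block contributes the path
\[
\Lambda^{-1} (P+it) \Lambda^{-1} = F + it\Lambda^{-2}.
\]
For $s \in [0,1]$, the operator $F + it(s + (1-s)\Lambda^{-2})$ is Fredholm when
$t=0$. It is invertible when $t \neq 0$: for $s=0$ because $P+it$ is, and for
$s>0$ because its imaginary part is definite and invertible. Hence the relative
class is that of $F+it$. By the definition of (\ref{split}), its integral is
$[F] = \Ind(P)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}} \label{ss:int}

In view of Proposition \ref{prop:ext}, we only have to construct the
integration. By (A2), (\ref{split}) and Proposition \ref{prop:susp}, any
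$\hat x \in \cK^0_\tau(S^1 \times M)$ can be written as
\begin{equation} \label{decomp}
\hat x = \Sigma\hat z + \pr^*\hat y + a(\omega).
\end{equation}
Applying $I$ and $R$, we see that
$\ch \circ \int_{S^1} = \int_{S^1} \circ \ch$ on $K^0_\tau(S^1 \times M)$. This
identity, with $M$ replaced by $S^1 \times M$, gives
\begin{equation} \label{lattices}
\int_{S^1} \Gamma^0_\tau(S^1 \times M) \subset \Gamma^1_\tau(M).
\end{equation}
Define
\[
\int_{S^1} \hat x = \hat z - a \left( \int_{S^1} \omega \right).
\]
To see that this is well defined, suppose that $\hat x = 0$ in (\ref{decomp}).
Applying $I$ shows that $I(\hat z)=0$ and then that $I(\hat y)=0$. Write
$\hat z = a(\zeta)$ and $\hat y = a(\xi)$. By (A3), the form
$-\vartheta \wedge \zeta + \pr^*\xi + \omega$ lies in
$\Gamma^0_\tau(S^1 \times M)$. By (\ref{lattices}),
$\zeta - \int_{S^1}\omega \in \Gamma^1_\tau(M)$. Therefore
$\hat z - a(\int_{S^1}\omega) = 0$, as required.

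The resulting map is natural and additive. By construction it commutes with $I$,
anticommutes with $a$ and vanishes on the image of $\pr^*$. It commutes with $R$
by Proposition \ref{prop:susp} and (\ref{stokes}). \qed

\section{Uniqueness} \label{sec:unique}

Subsection \ref{ss:curving} shows that a differential extension is functorial
for all morphisms, and that its Chern character is determined by the axioms. In
Subsection \ref{ss:universal} we construct universal examples. Subsection
\ref{ss:proof2} proves Theorem \ref{thm2}. Sobolev scales play no role in this
section or in the appendix, where Hilbert bundles are only assumed to have norm
smooth transition functions.

\subsection{Change of curving} \label{ss:curving}

Let $\hK^0$ be a differential extension. If $\rho$ represents $\ch(x)$ then, by
(A1)--(A3),
\begin{equation} \label{torsor}
\{ \hat x : I(\hat x) = x, \ R(\hat x) = \rho \} \quad \text{is a torsor for}
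\quad \HH^{odd}_\tau(M)/\Gamma^0_\tau(M).
\end{equation}

\begin{lemma} \label{lem:nonstrict}
The functor $\hK^0$ extends to all morphisms in such a way that $I$, $R$, $a$
and $\ch$ remain natural. A natural isomorphism of extensions that preserves $R$
remains natural.
\end{lemma}
\begin{proof}
For an imaginary $2$-form $b$, let $\tau+b$ be the twist with curving
$\kappa_\alpha + b$. Give $[0,1] \times M$ the twist $\tau + tb$. Restriction to
$t=0$ is an isomorphism on twisted $K$-theory and on twisted cohomology. The same
is true after taking the product with $S^1$, so restriction is also an
isomorphism on $\Gamma^0$. By (\ref{torsor}), for each
$\hat x \in \hK^0_\tau(M)$ there is a unique class $\widehat{X}$ on the cylinder
with
\[
i_0^* \widehat{X} = \hat x, \qquad R(\widehat{X}) = e^{-tb} \pr^* R(\hat x).
\]
Put $C_b \hat x = i_1^* \widehat{X} \in \hK^0_{\tau+b}(M)$. Then $I C_b = I$ and
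$R C_b = e^{-b} R$. The uniqueness of $\widehat{X}$ shows that $C_b$ is additive
and natural for strict morphisms. It also gives
\[
C_0 = 1, \qquad C_b \, a(\omega) = a(e^{-b}\omega), \qquad
C_{b+b'} = C_{b'} C_b,
\]
by taking $\widehat{X}$ to be $\pr^*\hat x$, $a(e^{-tb}\pr^*\omega)$ and
$C_{tb'} C_{tb} \pr^*\hat x$, respectively.

A morphism $(f,\ell)$ with source $(M,\tau)$ becomes strict when its source is
replaced by $(M,\tau - b_\ell)$. Define its pullback to be this strict pullback
followed by $C_{b_\ell}$. The identities above give functoriality and the
naturality of the structure maps. An isomorphism that preserves $R$ preserves
the conditions on $\widehat{X}$, so it commutes with $C_b$.
\end{proof}

From now on we denote a morphism by a single letter.

\begin{lemma} \label{lem:ch}
All differential extensions in degree zero have the same Chern character.
\end{lemma}
\begin{proof}
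Let $\ch$ and $\ch'$ come from two extensions, and let $x \in K^0_\tau(M)$. By
Lemma \ref{lem:nonstrict} and (A4), the class $\ch(x) - \ch'(x)$ pulls back to
zero under every morphism from a compact manifold with the trivial twist. It
vanishes by Corollary \ref{cor:detect} of the appendix.
\end{proof}

\subsection{Universal examples} \label{ss:universal}

Two morphisms from $(M,\tau)$ are \emph{homotopic} if they are the restrictions
to the ends of a morphism from $([0,1] \times M, \pr^*\tau)$. We call a morphism
\emph{null} if it induces the zero map on odd twisted cohomology.

\begin{proposition} \label{prop:universal}
Given $r \ge 1$ and $n \ge 3$, there are a manifold $N$, a twist $\nu$ on $N$
and $y \in K^0_\nu(N)^r$ with the following properties whenever
$\dim M + 2 < n$.
\begin{enumerate}
\item For each $x \in K^0_\tau(M)^r$, there is a morphism
$f : (M,\tau) \to (N,\nu)$ with $f^*y = x$. Any two such morphisms are homotopic.
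\item Every morphism $(M,\tau) \to (N,\nu)$ is null.
\end{enumerate}
The components of $N$ are compact.
\end{proposition}
\begin{proof}
Let $PU$ be the projective unitary group of a separable infinite dimensional
Hilbert space, with the norm topology. It is a $K(\Z,2)$. It acts by conjugation
on $\mathcal{F} = (\Fred^0)^r \simeq (\Z \times BU)^r$. Each component of
$\mathcal{B} = EPU \times_{PU} \mathcal{F}$ fibers over a $K(\Z,3)$ with fiber
$BU^r$. So it is simply connected and has finitely generated homotopy groups. It
therefore receives an $n$-connected map from a finite $n$-dimensional complex;
see \cite[Proposition 2.1]{BS}. Thicken these complexes to compact manifolds
with boundary in $\R^{2n+1}$, and let $N$ be their disjoint union.

We will use that, over a finite dimensional manifold, a continuous principal
bundle for a Banach Lie group has a smooth structure \cite{MW}, and that
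continuous sections of smooth bundles of Banach manifolds, and homotopies
between smooth sections, can be deformed to smooth ones \cite{Wockel}.

For a projective Hilbert bundle $\cE$, let $\Fr(\cE)$ be its principal
$PU$-bundle of projective frames. Pull back the principal bundle
$EPU \times \mathcal{F} \to \mathcal{B}$ to $N$, and smooth it. The result is
$\Fr(\cE_N)$ for a bundle $\cE_N$ that is projective for the lifting gerbe.
Choose a connective structure and a curving on this gerbe, to obtain $\nu$. By
construction, there is an equivariant map
\begin{equation} \label{connected}
\Fr(\cE_N) \longrightarrow \mathcal{F}
\end{equation}
that is bijective on components and $n$-connected on each of them. It defines
$y$.

(1). Choose a $\tau$-projective bundle $\cE_M$ with infinite dimensional fibers.
Then $K^0_\tau(M)^r$ is the set of homotopy classes of equivariant maps
$\Fr(\cE_M) \to \mathcal{F}$. Equivariant maps are sections of associated
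bundles over $M$. As $\dim M < n$, obstruction theory shows that composition
with (\ref{connected}) identifies this set with the set of homotopy classes of
equivariant maps $\Fr(\cE_M) \to \Fr(\cE_N)$.

A smooth equivariant map of the latter kind amounts to a smooth map
$f : M \to N$, a projective Hermitian line bundle $\ell$ and a unitary
isomorphism $f^*\cE_N \otimes \ell \cong \cE_M$. The fiber of $\ell$ is the line
spanned by the unitary operators that induce the given projective map. Choosing
a connection on $\ell$ gives a morphism, which proves existence. Conversely, by
Kuiper's theorem, every morphism comes from a smooth equivariant map. If two
morphisms pull $y$ back to $x$, then their equivariant maps are smoothly
homotopic. The homotopy gives a projective line bundle on $[0,1] \times M$.
Choosing a connection on it that extends the given ones at the ends, we obtain a
homotopy of morphisms.

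(2). Choose an odd $m$ with $\dim M < m < n$. Let $\PP(\cE_N)$ be the bundle of
projective spaces of $\cE_N$. The map $\Fr(\cE_N) \to \PP(\cE_N)$ given by the
first vector of a frame is a fiber bundle. Its fiber is the unitary group of a
hyperplane, which is contractible. Hence
\[
\HH^m(\PP(\cE_N);\C) \cong \HH^m(\Fr(\cE_N);\C) \cong
\HH^m(\mathcal{F};\C) = 0.
\]
So the map $\beta_m$ of the appendix vanishes on $\HH^{odd}_\nu(N)$. For a smooth
map $f : M \to N$, naturality gives $\beta_m \circ f^* = 0$, where $\beta_m$ is
now formed with $f^*\cE_N$. This $\beta_m$ is injective by Proposition
\ref{prop:splitting}. Thus $f^* = 0$ on $\HH^{odd}_\nu(N)$, and a subsequent
change of twist does not affect this.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}} \label{ss:proof2}

Let $(\hK^0,I,R,a)$ and $(\hK'^{\,0},I',R',a')$ be two extensions. By Lemma
\ref{lem:ch}, they have the same $\ch$ and the same $\Gamma^0$. For
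$x \in K^0_\tau(M)$, let $J(x)$ be the set of maps
$\phi : I^{-1}(x) \to (I')^{-1}(x)$ with
\[
\phi(\hat x + a(\omega)) = \phi(\hat x) + a'(\omega), \qquad R' \circ \phi = R.
\]
Such a map is bijective. It is determined by the image of one element, which can
be any class over $x$ with the same curvature. By (\ref{torsor}), $J(x)$ is a
torsor for $\HH^{odd}_\tau(M)/\Gamma^0_\tau(M)$. In particular, it is nonempty.

A morphism $f$ with $f^*y = x$ induces a map $f^* : J(y) \to J(x)$, characterized
by $(f^*\phi)(f^*\hat y) = f^*(\phi(\hat y))$. This construction is functorial,
and is equivariant with respect to pullback in odd twisted cohomology. There are
two consequences.

First, if $f$ is null then $f^*J(y)$ is a single point. Second, homotopic
morphisms induce the same map. Indeed, $\pr^* : J(x) \to J(\pr^*x)$ is a
bijection, and both $i_0^*$ and $i_1^*$ are inverse to it.

Given $x$, use Proposition \ref{prop:universal} to choose a null morphism $f$ and
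a class $y$ with $f^*y = x$. Let $\Phi_x$ be the point of $f^*J(y)$. We claim
that all choices of a null $f$ and of $y$, universal or not, give the same
point. Let $(f_1,y_1)$ and $(f_2,y_2)$ be two choices. Take a universal class
$y$, with $n$ large compared to the dimensions of $M$ and of both targets.
Choose morphisms $g_i$ with $g_i^*y = y_i$. Then $g_1 f_1$ and $g_2 f_2$ are
homotopic. For any $\phi \in J(y)$, we get
$f_1^* g_1^* \phi = f_2^* g_2^* \phi$, which proves the claim.

The maps $\Phi_x$ form a bijection $\Phi$ that preserves $I$ and $R$. It is
natural, because $fg$ is null whenever $f$ is.

To prove additivity, take $x_1, x_2 \in K^0_\tau(M)$. Proposition
\ref{prop:universal} with $r=2$ gives one null morphism $f$ with
$f^*y_i = x_i$ for $i=1,2$. Choose lifts $\hat y_i$ and $\hat y_i'$ of $y_i$ to
the two extensions, with equal curvatures. Then $\hat y_1 + \hat y_2$ and
$\hat y_1' + \hat y_2'$ also have equal curvatures. By the claim,
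\[
\Phi(f^*\hat y_i) = f^*\hat y_i', \qquad
\Phi(f^*\hat y_1 + f^*\hat y_2) = f^*\hat y_1' + f^*\hat y_2'.
\]
Any lift of $x_i$ differs from $f^*\hat y_i$ by an element of $\Image(a)$. It
follows that $\Phi$ is additive, and hence that $\Phi \circ a = a'$.

Any other natural isomorphism that preserves the structure maps gives elements
of the sets $J(x)$. By Lemma \ref{lem:nonstrict}, these are compatible with all
morphisms. Using a null morphism, we see that they equal $\Phi_x$. This proves
the theorem in degree zero.

Now suppose that both extensions have integrations. Integration is onto for
twisted $K$-theory and for forms. By (A2), it is onto for the extensions. Since
it commutes with $I$ and $R$, the odd Chern character, and hence $\Gamma^1$, is
determined by the even one. If $\int_{S^1} \hat x = 0$ then
$I(\hat x) \in \pr^*K^0_\tau(M)$, so $\hat x = \pr^*\hat y + a(\omega)$. Thus, by
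(A3), the kernel of the integration is
\[
\pr^* \hK^0_\tau(M) +
\left\{ a(\omega) : \int_{S^1} \omega \in \Gamma^1_\tau(M) \right\}.
\]
The isomorphism $\Phi$ identifies these kernels for the two extensions. So there
is a unique isomorphism in degree one that intertwines the integrations. By
surjectivity, it is natural and preserves $I$, $R$ and $a$.

Finally, a compact manifold maps into finitely many components of a universal
example. After discarding the others, the whole argument takes place among
compact manifolds. \qed

\appendix

\section{A splitting principle for twisted cohomology}

We identify twisted cohomology with the ordinary cohomology, in high degrees, of
a bundle of projective spaces. Closely related descriptions appear in \cite{AS2}
and \cite{BSS}, and there is a $K$-theoretic analog in \cite{Khorami}. We give a
direct proof of the version that is used above.

Let $\cE$ be a $\tau$-projective Hilbert bundle with infinite dimensional
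separable fibers and a unitary connection. Its projectivization
$\varpi : \PP(\cE) \to M$ is an ordinary fiber bundle. The total space is a
separable Hilbert manifold. It therefore has smooth partitions of unity, and de
Rham's theorem holds for it \cite[Sections 16 and 34]{KM}.

The tautological lines $\lambda_\alpha \subset \varpi^*\cE_\alpha$ form a
$\varpi^*\tau$-projective line bundle $\lambda$. Give it the projected
connection. Then
\[
b = (\nabla^{\lambda_\alpha})^2 + \varpi^*\kappa_\alpha
\]
is a global $2$-form on $\PP(\cE)$, with $db = \varpi^*h_\tau$. Its restriction
to a fiber generates the complex cohomology of the fiber, as a polynomial
algebra. Since $d(e^b \varpi^*\xi) = e^b \varpi^* d_\tau\xi$, taking the
degree-$m$ component of $e^b \varpi^*\xi$ defines a map
\[
\beta_m : \HH^{(m)}_\tau(M) \longrightarrow \HH^m(\PP(\cE);\C).
\]
It commutes with pullback by smooth maps of the base.

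\begin{proposition} \label{prop:splitting}
If $m > \dim M$ then $\beta_m$ is an isomorphism.
\end{proposition}
\begin{proof}
For an open set $U \subset M$, consider the differential graded algebra
$\mathcal{A}(U) = \Omega^*(U)[z]$, where $z$ has degree $2$ and $dz = h_\tau$.
Sending $z$ to $b$ gives a map of complexes
$\mathcal{A}(U) \to \Omega^*(\varpi^{-1}(U))$. If $U$ is contractible, write
$h_\tau = d\kappa$ on $U$. The cohomology algebras of the two complexes are then
the polynomial algebras on $z - \kappa$ and $b - \varpi^*\kappa$, so the map is
a quasi-isomorphism. Both presheaves of complexes admit partitions of unity.
Comparing their \v{C}ech double complexes for a good cover, which lie in the
first quadrant, shows that the map is a quasi-isomorphism for $U = M$.

Let $\iota_k : \Omega^{(k)}(M) \to \mathcal{A}^k(M)$ send $\xi$ to the degree-$k$
component of $e^z \xi$. Then $d \iota_k = \iota_{k+1} d_\tau$, and $\iota_k$ is
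bijective when $k \ge \dim M$. Apply this with $k = m-1$, $m$ and $m+1$.
\end{proof}

\begin{corollary} \label{cor:detect}
A nonzero class in $\HH^{(j)}_\tau(M)$ has a nonzero pullback under some morphism
from a compact manifold with the trivial twist.
\end{corollary}
\begin{proof}
Let $\xi$ represent the class. By Proposition \ref{prop:splitting}, some
homogeneous component of $e^b \varpi^*\xi$ is nonzero in cohomology. It pairs
nontrivially with a singular cycle, so it has a nonzero pullback to a finite
complex. After thickening and smoothing, we obtain a compact manifold with
boundary $Y$ and a smooth map $g : Y \to \PP(\cE)$ such that
$g^*(e^b \varpi^*\xi)$ is not exact. The line bundle $\ell = g^*\lambda^{-1}$ is a
change of twist from $(\varpi g)^*\tau$ to the trivial twist, with
$b_\ell = -g^*b$. The pullback of $\xi$ under $(\varpi g,\ell)$ is therefore
$g^*(e^b \varpi^*\xi)$.
\end{proof}

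\end{document}
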